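# Exact level compressibility of kicked rotors with step-like singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the level compressibility χ, as a logarithmic mean of the form factor, for kicked rotors with discontinuous kicks. If the kick phase goes monotonically once around the circle, with jumps $2\pi a_i$, then for random kinetic phases $\chi=\sum a_i^2$. The positions of the jumps and the shape of the potential between them play no role. A rectangular step of height α gives $\chi=\frac12+\frac12(1-\alpha/\pi)^2$. This proves the semi-Poisson value at $\alpha=\pi$ and gives the whole crossover to Poisson. After a flux average, the same number bounds the compressibility of the deterministic rotor at every period. The bound is attained, in the mean up to the Heisenberg time, if the potential has positive slope. For random phases the eigenvectors have information dimension $1-\chi$.

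---

At an Anderson transition the number variance grows linearly, $\Sigma^2(L)\sim\chi L$, with a compressibility χ between the Wigner–Dyson value 0 and the Poisson value 1. Pseudo-integrable billiards behave similarly. The usual model for their spectra is semi-Poisson statistics (SP), for which $\chi=1/2$ [1].

García-García [2] proposed that a step-like singularity produces SP, whether it lies in the potential of a kicked rotor or in the dispersion of the associated disordered chain. The evidence was numerical, supported by a heuristic argument about the characteristic polynomial. García-García and Wang [3] observed SP in the rotor for steps of height near π and various widths. For lower steps they saw a crossover to Poisson, in which they found no sign of universality.

Values of χ are known for some related models. Giraud, Marklof and O'Keefe computed it semiclassically for a quantized interval exchange [4], whose random-phase version was analysed in [5]. Bogomolny, Giraud and Schmit obtained $\chi=(1-a)^2$ for Ruijsenaars–Schneider matrices with $0<a<1$ [6]. These describe a linear sawtooth kick. The derivation uses integrability and a random grid, and the regular grid was treated numerically. The diagonal approximation gives $\chi=1/2$ for barrier billiards [7]. Random Toeplitz matrices are numerically close to SP [8], and singular kicks have been studied with a sigma model [9]. We know of no derivation of χ for a step of general height and width.

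Here we prove a formula for a class of kicks that includes steps, staircases and curved sawteeth. The new ingredient is an exact sum rule, valid at every finite size and for arbitrary kinetic phases. It combines two familiar tools: the commutator of the matrix with the position operator, as in [6,8], and averaging by analytic continuation, as in the work of Lloyd and Herman [10].

***The models–*** Consider

$$\mathcal H=\frac{k^2}{2}+V(q)\sum_n\delta(t-n\tau),\qquad k=-i\partial_q. \tag{1}$$

We assume that $V$ is nondecreasing on $(0,2\pi)$, with total rise $2\pi b$, $0<b<1$. It consists of finitely many pieces, each smooth up to its endpoints. After adding a constant, $\sup|V|<\pi$.

Let $2\pi a_1,\dots,2\pi a_p$ be the jumps at interior points $q_1,\dots,q_p$. At $q=0$ the potential drops by $2\pi b$. For $e^{-iV}$ this is the same as a rise by $2\pi a_0$, with $a_0=1-b$. Define

$$\chi=\sum_{i=0}^p a_i^2<1. \tag{2}$$

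Up to a rotation of $q$, the step of [2,3] with height $\alpha\in(0,2\pi)$ is the case $p=1$, $a_1=b=\alpha/2\pi$.

We restrict to momenta $1,\dots,N$ through the mapping of Fishman, Grempel and Prange [11]. Put $h=\tan(V/2)$, and let $F$ be the $N\times N$ hopping matrix $F_{jk}=\int h\,e^{-i(j-k)q}\,dq/2\pi$. The Floquet matrix is

$$U=DS,\qquad S=\frac{1-iF}{1+iF},\qquad D={\rm diag}(d_k),\quad d_k=e^{-i(\omega_k+\beta k)}. \tag{3}$$

The rotor (1) has $\omega_k=\tau k^2/2$, and β is a flux. Brackets denote the average over β, uniform on $[0,2\pi)$, and over the phases if they are random. Random phases are independent of β. If they are independent and uniform, the flux average is redundant.

The form factor and its logarithmic sum are

$$K_N(n)=\frac{\langle|{\rm tr}\,U^n|^2\rangle}{N},\qquad C_N(T)=\sum_{n\ge1}e^{-n/T}\frac{K_N(n)}{n}. \tag{4}$$

In [4] the compressibility is the time average of $K_N(n)$, with $N\to\infty$ taken first. We compute the logarithmic time average $C_N(T)/\log T$, which has the same limit whenever the ordinary average exists.

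Changing $S$ by $o(\sqrt N)$ in trace norm changes each ${\rm tr}\,U^n$ by $o(\sqrt N)$. Such changes of boundary condition therefore do not matter when $N\to\infty$ first.

***Results–*** We prove four statements for every such $V$.

1. For independent uniform phases, $C_N(T)=(\chi+o(1))\log T$ as $T\to\infty$, uniformly in $N\ge T$.
2. For arbitrary phases, $C_N(T)\le(\chi+o(1))\log T$, uniformly in $N\ge T$ and in the phases.
3. At the Heisenberg time, $C_N(N)=(\chi+o(1))\log N$ in each of two cases:
   - (a) The phases are arbitrary and $V'\ge c>0$ between the jumps.
   - (b) The phases are independent, with densities at most $\rho/2\pi$ for a fixed ρ.
4. For independent uniform phases, the mean Shannon entropy of the eigenvectors is $(1-\chi+o(1))\log N$.

For a rectangular step of any width, the constant is

$$\chi=\frac12+\frac12\Big(1-\frac{\alpha}{\pi}\Big)^2. \tag{5}$$

Statements 2 and 3(a) apply to the deterministic rotor at every period. Statement 3(b) applies to it after adding arbitrarily weak box disorder to the phases.

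Below, $C$ and $c$ denote positive constants independent of $N$ and of the values of the phases. For matrices, $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

*The sum rule.* Let $X={\rm diag}(k)$, $u=(1,\dots,1)^T$ and $\Delta=h(2\pi-)-h(0+)$. Integrals against the positive measure $dh$ run over $(0,2\pi)$. Integration by parts gives

$$2\pi i(j-k)F_{jk}=\int e^{-i(j-k)q}\,dh-\Delta. \tag{6}$$

Write $f(q)=\sum f_ke^{ikq}$. Then, for every vector $f$ and every real $k_0$,

$$4\pi\,{\rm Im}\,f^*(X-k_0)Ff=\Delta|u^*f|^2-\int|f(q)|^2dh. \tag{7}$$

Put $\psi=(1+iF)f$, so that $S\psi=(1-iF)f$. Equation (7) becomes

$$\sum_k(k-k_0)\big(|(S\psi)_k|^2-|\psi_k|^2\big)=|y^*\psi|^2-Q(\psi). \tag{8}$$

Here $Q(\psi)=\pi^{-1}\int|f|^2dh\ge0$. The vector $y$ is defined by $y^*\psi=\sqrt{\Delta/\pi}\,u^*f$, so $\|y\|^2\le\Delta N/\pi$. We shall use the following observation repeatedly.

(O) If ψ and $S\psi$ vanish outside a single site and $y^*\psi=0$, then $\psi=0$.

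Indeed, $f=(\psi+S\psi)/2$ is then supported on that site and $u^*f=0$.

Let $S_k$ be the $k$th row of $S$. Let $m_n$ be the determinant formed from the first $n$ columns of the rows $y^*,S_1,\dots,S_{n-1}$.

This determinant is nonzero. A null vector would satisfy $y^*\psi=0$, $\psi_k=0$ for $k>n$, and $(S\psi)_k=0$ for $k<n$. With $k_0=n$, every term on the left of (8) is nonnegative. All terms therefore vanish, and (O) applies.

**Lemma 1.** Let $\lambda_\mu,\psi_\mu$ be the eigenvalues and orthonormal eigenvectors of $U$, and put $v_\mu=y^*\psi_\mu$. For arbitrary phases,

$$\Big\langle\sum_{\mu\ne\nu}\log|\lambda_\mu-\lambda_\nu|+\sum_\mu\log|v_\mu|^2\Big\rangle=\sum_{n=1}^N\log|m_n|^2. \tag{9}$$

*Proof.* Write $d_k=e^{-i\omega_k}w^k$. Let $R(w)$ be the determinant with rows $y^*,y^*U,\dots,y^*U^{N-1}$, a polynomial in $w$. For $|w|=1$, the Vandermonde formula identifies $\log|R|^2$ with the expression inside the brackets.

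Suppose $R(w)=0$ with $0<|w|<1$. The common kernel of the rows is invariant under $U$. It thus contains an eigenvector ψ, with eigenvalue $\lambda\neq0$ and $y^*\psi=0$. For this vector the left side of (8) is

$$\sum_k(k-k_0)\big(1-|d_k/\lambda|^2\big)|(S\psi)_k|^2.$$

Since $|d_k|$ is strictly decreasing, we can choose $k_0$ so that every coefficient is positive, except for at most one that is zero. The right side of (8) is nonpositive. Hence $S\psi$ and $\psi=DS\psi/\lambda$ are supported on one site, contradicting (O). So $R$ has no zeros in the punctured disc.

It remains to find the lowest coefficient of $R$. Let $\Omega_n=y^*\wedge y^*U\wedge\dots\wedge y^*U^{n-1}$. Its components obey

$$\Omega_{n+1}=\sum_{k_1<\dots<k_n}(\Omega_n)_{k_1\dots k_n}\,d_{k_1}\cdots d_{k_n}\;y^*\wedge S_{k_1}\wedge\dots\wedge S_{k_n}.$$

As $w\to0$, the product of the $d$'s has lowest order only for the indices $1,\dots,n$. By induction, $\Omega_n$ is divisible by $w^{(n^3-n)/6}$, and the coefficient of this power in $(\Omega_n)_{1\dots n}$ has modulus $|m_1\cdots m_n|$. Jensen's formula for $R(w)/w^{(N^3-N)/6}$ now gives (9). ∎

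*The constant.* The right side of (9) does not involve the phases. Its growth is fixed by the jumps.

**Lemma 2.** $N^{-1}\sum_n\log|m_n|^2=(1-\chi+o(1))\log N$.

*Proof.* We treat weak kicks first and then continue analytically. For $z>0$, the potential $2\arctan(zh)$ belongs to our class and has hopping matrix $zF$. Its value $\chi(z)$ of (2) is real analytic in $z$.

Let $P_n(z)$ be the determinant whose rows are those of $1-izF$ for $k<n$, the row $u^*$ for $k=n$, and those of $1+izF$ for $k>n$. Put

$$g_n(z)=|P_n(z)/\det(1+izF)|^2.$$

Multiplying the matrix of $P_n(1)$ on the right by $(1+iF)^{-1}$ shows that $|m_n|^2=(\Delta/\pi)g_n(1)$. It therefore suffices to prove two facts about $\log g_n(1)/\log N$:

- It is bounded, uniformly in $n$ and $N\geq2$.
- For each $\delta>0$, it tends to $1-\chi$ uniformly on $\delta N\le n\le(1-\delta)N$.

In steps (i)–(iii), $z>0$ is small and $V,h,F,S,a_i,b,\Delta$ refer to the weakened potential. Let $M=1+isF$, where $s$ is diagonal with $s_k=-1$ for $k<n$ and $s_k=1$ for $k\ge n$. Put $f=M^{-1}e_n$, so that $P_n=(u^*f)\det M$.

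The matrix $M(1+iF)^{-1}$ has the rows of $S$ for $k<n$ and those of the identity otherwise. Since $S$ is unitary,

$$g_n=|u^*f|^2\det(1-H^*H), \tag{10}$$

where $H$ is the block of $S$ with rows $\ge n$ and columns $<n$.

(i) *A lower bound for all $n$.* Let $G=(1+iF)^{-1}$, so $S=2G-1$. Let $\Pi_\ge$ project onto the sites $\ge n$. The identity $[\Pi_\ge,G]=-iG[\Pi_\ge,F]G$ and (6) give $\|H\|_2^2\le C\log N$. Also $\|H\|\le1/2$, so the determinant in (10) is at least $N^{-C}$.

For $k\ne n$ we have $(Ff)_k=is_kf_k$. Equation (7) then gives $4\pi\sum|k-n||f_k|^2\le\Delta|u^*f|^2$. By Cauchy–Schwarz,

$$\tfrac12\le|f_n|\le|u^*f|+\sum_{k\neq n}|f_k|\le C\sqrt{\log N}\,|u^*f|.$$

Thus $g_n\ge N^{-C}$.

(ii) *The determinant.* Now let $\delta N\le n\le(1-\delta)N$. Constants may depend on δ, but not on small $z$. Let $\tilde V$ have Fourier coefficients $r^{|k|}V_k$, with $r=1-1/N$. Since $|V_k|\le Cz/|k|$,

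$$\|V-\tilde V\|_{L^2}\le CzN^{-1/2},\qquad\|\tilde V'\|_{L^2}\le CzN^{1/2}. \tag{11}$$

Let $\tilde H$ be the block of multiplication by $e^{-i\tilde V}$ on $\ell^2(\mathbb Z)$ with rows $\ge n$ and columns $<n$. For real analytic $\tilde V$, the operator form of the strong Szegő theorem [12] states that

$$\det(1-\tilde H^*\tilde H)=\exp\Big(-\sum_{k\ge1}k|\tilde V_k|^2\Big).$$

We have $ikV_k=\sum_{i\ge1}a_ie^{-ikq_i}-b+O(1/k)$. The sum in the exponent is therefore $(b^2+\sum_{i\ge1}a_i^2)\log N+O(1)$.

We claim that $\|H-\tilde H\|_2\le C$, with $H$ extended by zeros. Write $\mathbf F,\mathbf G$ for the operators on $\ell^2(\mathbb Z)$, and Π for the projection onto $[1,N]$. Then

$$G-\Pi\mathbf G\Pi=iG\,\Pi\mathbf F(\Pi_{\le0}+\Pi_{>N})\mathbf G\Pi.$$

Off the diagonal, the entries of $\mathbf F$ and $\mathbf G$ are $O(1/|j-k|)$. On columns $<n$, the term containing $\Pi_{>N}$ thus has bounded Hilbert–Schmidt norm.

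For the other term, take a cutoff ζ equal to 0 below $n/2$, equal to 1 from $n$ on, and linear in between. Then $\Pi_\ge G=\Pi_\ge(G\zeta-iG[\zeta,F]G)$. Both $[\zeta,F]$ and $\zeta\Pi\mathbf F\Pi_{\le0}$ have bounded Hilbert–Schmidt norm. So $H$ is within $O(1)$ of the corresponding finite block of $e^{-iV}=2\mathbf G-1$.

To compare that block with $\tilde H$, note that the $l$th Fourier coefficient occurs at most $l$ times in each. For $l<\delta N$ it occupies the same entries in both, and the first bound in (11) controls the difference. For larger $l$, use the $O(1/l)$ decay in the finite block and the second bound in (11) for $\tilde H$. This proves the claim.

Both matrices have operator norm at most $1/2$. Differentiating along the segment between them shows that their values of $\log\det(1-H^*H)$ differ by at most $C(\|H\|_2+\|\tilde H\|_2)\|H-\tilde H\|_2$. Hence

$$\log\det(1-H^*H)=-\Big(b^2+\sum_{i\ge1}a_i^2\Big)\log N+O(\sqrt{\log N}). \tag{12}$$

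(iii) *The factor $u^*f$.* In this step, number the sites so that site $n$ is the origin. Let $\tilde V_-$ be the negative-frequency part of $\tilde V$, and put

$$\tilde h=\tan(\tilde V/2),\qquad f^0(q)=e^{i\tilde V_-}/(1+i\tilde h).$$

The function $(1+i\tilde h)f^0$ has constant term 1 and no positive frequencies. The function $(1-i\tilde h)f^0=e^{-i(\tilde V-\tilde V_-)}$ has no negative frequencies. So $f^0$ solves the equation for $f$ on the infinite line, with $\tilde h$ in place of $h$.

Summing the Fourier series gives

$$i\tilde V_-(q)=-b\log(1-re^{-iq})+\int\log\big(1-re^{i(q'-q)}\big)\frac{dV(q')}{2\pi}.$$

At $q=0$ the integral is $O(z)$, since $dV$ consists of a bounded density and finitely many interior atoms. Together with (11), this yields

$$\sup|f^0|\le(2N)^b,\qquad|f^0(0)|\ge\tfrac12N^b,\qquad\Big(\sum_k k^2|f^0_k|^2\Big)^{1/2}\le CzN^{b+1/2}.$$

Outside the chain, the coefficients of $f^0$ therefore have $\ell^2$ norm at most $CzN^{b-1/2}$ and $\ell^1$ norm at most $CzN^b$. Also $\|(h-\tilde h)f^0\|_{L^2}\le CzN^{b-1/2}$.

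Since $\|M^{-1}\|\le2$, we obtain $\|f-\Pi f^0\|\le CzN^{b-1/2}$, and hence $|u^*f-f^0(0)|\le CzN^b$. For $z$ small enough, depending on δ, it follows that $cN^b\le|u^*f|\le CN^b$. Equations (10) and (12) now give

$$\frac{\log g_n(z)}{\log N}\longrightarrow2b-b^2-\sum_{i\ge1}a_i^2=1-\chi(z). \tag{13}$$

(iv) *Continuation.* Restore the original $F$ and let ${\rm Re}\,z>0$. A null vector of the matrix defining $P_n(z)$ satisfies $u^*f=0$ and $(Ff)_k=(i/z)\,{\rm sgn}(k-n)f_k$ for $k\ne n$. By (7) it vanishes off site $n$, and hence everywhere.

Let $F_<$ and $F_>$ be the blocks of $F$ on the sites $<n$ and $>n$. The function

$$\Phi_n(z)=\frac{P_n(z)}{\det(1-izF_<)\det(1+izF_>)}\cdot\frac{\det(1+izF_<)\det(1+izF_>)}{\det(1+izF)}$$

is then analytic and has no zeros in the half-plane. For real $z$, $|\Phi_n|^2=g_n$.

By (6), the coupling between the two sides of site $n$ is an integral, of bounded total weight, of phase-modulated blocks of the Hilbert matrix $1/(j+k-1)$. The Hilbert matrix is positive with trace $O(\log N)$, so the coupling has trace norm $O(\log N)$.

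The matrices in the denominators have inverses of norm at most $|z|/{\rm Re}\,z$. Each fraction thus has the form $\det(1+Z_1+Z_2)$, where $Z_1$ has trace norm $O(\log N)$ and $Z_2$ has rank at most one and norm $O(\sqrt N)$. Bounding by singular values gives $|\Phi_n|\le N^C$, locally uniformly in $z$.

The harmonic functions $\log|\Phi_n|^2/\log N$ are therefore locally bounded above. By (i) they are bounded below at one point. Harnack's inequality makes them locally bounded, which proves the first fact and gives compactness. Any limit along $\delta N\le n\le(1-\delta)N$ is harmonic and, by (13), equals $1-\chi(z)$ for small $z>0$. Real analyticity extends this equality to $z=1$. ∎

*Level statistics at the Heisenberg time.* Put $\Lambda_r=\sum_{\mu\ne\nu}\log|1-r\lambda_\mu\bar\lambda_\nu|$, now with $r=e^{-1/N}$. Expanding the logarithm gives $\langle\Lambda_r\rangle/N=-\log(1-r)-C_N(N)$. By Lemmas 1 and 2,

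$$C_N(N)=(\chi+o(1))\log N-\frac{\langle\Lambda_r-\Lambda_1\rangle}{N}+\frac1N\Big\langle\sum_\mu\log|v_\mu|^2\Big\rangle. \tag{14}$$

The identity $|1-re^{i\theta}|^2=(1-r)^2+r|1-e^{i\theta}|^2$ yields

$$-\frac N2\le\Lambda_r-\Lambda_1\le\frac12\sum_{\mu\ne\nu}\log\Big(1+\frac1{N^2|\lambda_\mu-\lambda_\nu|^2}\Big). \tag{15}$$

Since $\sum|v_\mu|^2=\|y\|^2\le CN$, concavity bounds the last term of (14) above by a constant. Thus, for arbitrary phases,

$$C_N(N)\le(\chi+o(1))\log N. \tag{16}$$

Equality follows if we can control small spacings and small $|v_\mu|$.

In case 3(a), $Q(\psi)\ge c\|\psi\|^2$. For an eigenvector the left side of (8) vanishes, so $|v_\mu|^2\ge c$. Next choose a unit vector ψ in the span of $\psi_\mu,\psi_\nu$ with $y^*\psi=0$. Since $S^*XS=U^*XU$, equation (8) gives

$$c\le|\psi^*(U^*XU-X)\psi|\le2N\|U\psi-\lambda_\mu\psi\|\le2N|\lambda_\mu-\lambda_\nu|.$$

All spacings are therefore at least $c/2N$, and the right side of (15) is $O(N)$. This proves 3(a).

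Flat parts of $V$ need a different argument. For $n\ge1$, $(U^n)_{jj}$ is a polynomial in $d_j$ without constant term. This gives the standard spectral averaging formula

$$\int\frac{d\omega_j}{2\pi}\sum_\mu|\psi_\mu(j)|^2\,\Psi(\lambda_\mu)=\int\frac{d\theta}{2\pi}\,\Psi(e^{i\theta}), \tag{17}$$

valid for any nonnegative or integrable Ψ that does not depend on $\omega_j$. We also use interlacing: if two unitary matrices differ by rank $l$, their numbers of eigenvalues in any arc differ by at most $l$.

**Lemma 3.** In case 3(b), let $\mathcal N(J)$ count the eigenvalues in an arc $J$. Then

$$\langle\mathcal N(J)(\mathcal N(J)-1)\rangle\le\Big(\frac{\rho N|J|}{2\pi}\Big)^2,\qquad\Big\langle\sum_\mu|v_\mu|^{-2}\Big\rangle\le C\rho^2N\log N. \tag{18}$$

*Proof.* The first bound is Minami's estimate, and we use the argument of Combes, Germinet and Klein [13]. Write $\mathcal N=\sum_j\sum_{\lambda_\mu\in J}|\psi_\mu(j)|^2$. In the $j$th term, bound $\mathcal N-1$ by the count obtained when $\omega_j$ is replaced by an independent copy. Then apply (17) twice.

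For the second bound, fix $j$ and consider the $N-1$ equations

$$\psi_k=x_k(S\psi)_k,\qquad k\ne j. \tag{19}$$

Let $\psi(x)$ be the solution formed by the signed maximal minors of this system, and put $Y(x)=y^*\psi(x)$. The coefficient of $\prod_{k<j}x_k$ in $Y$ is $\pm m_j$. Hence $Y\ne0$ almost everywhere on the torus $|x_k|=1$. Where $Y\neq0$, the solution of (19) is unique up to a factor.

Fix $k>j$, and fix the other variables on the unit circle. Then $Y=Y_0+Y_1x_k$. The determinant $Z=(S\psi(x))_k$ does not depend on $x_k$, by a row operation. Equation (8) with $k_0=j$ gives, for every complex $x_k$,

$$(k-j)|Z|^2(1-|x_k|^2)\le|Y_0+Y_1x_k|^2.$$

If $Z\ne0$, this forces $Y_0\ne0$ and $|Y_1|\le|Y_0|$. Insert $x_k=-s\bar Y_1/\bar Y_0$ and let $s\uparrow1$ to get $(k-j)|Z|^2\le|Y_0|^2-|Y_1|^2$.

The mean of $|Y|^{-2}$ over $|x_k|=1$ is $(|Y_0|^2-|Y_1|^2)^{-1}$. So the mean of $|\psi_k/Y|^2$ is at most $1/|k-j|$. For $k<j$, the same argument applies with $1/x_k$ in place of $x_k$.

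We must also control the component at $j$. On the torus, $|f_k|$ and $|(Ff)_k|$ are at most $|\psi_k|$ for $k\ne j$. By (6), $2\pi iF_{j+1,j}=\int(e^{-iq}-1)\,dh\ne0$. Solving for $f_j$ in the expression for $(Ff)_k$ at a neighbouring site gives $\|\psi\|^2\le C\sum_{k\ne j}|\psi_k|^2$.

Finally, $\psi_\mu$ solves (19) with $x_k=d_k/\lambda_\mu$, so $|v_\mu|^{-2}=\|\psi(x)\|^2/|Y(x)|^2$ almost surely when $\psi_\mu(j)\neq0$. Insert $1=\sum_j|\psi_\mu(j)|^2$, apply (17), and average the $k$th term over $\omega_k$. The result is at most $C\rho^2\sum_j\sum_{k\ne j}|k-j|^{-1}$. ∎

By the first bound, the mean number of pairs with $|\lambda_\mu-\lambda_\nu|\le\epsilon$ is at most $C\rho^2N^2\epsilon$. The right side of (15) thus has mean $O(N)$. By the second bound and Jensen's inequality,

$$\frac1N\Big\langle\sum_\mu\log|v_\mu|^2\Big\rangle=O(\log\log N). \tag{20}$$

Equation (14) now proves 3(b).

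*Shorter times.* To reach $T\ll N$, we cut the chain into pieces slightly longer than $T$. For an interval $I$ of sites, let $U_I$ be the matrix (3) built on $I$, and let $C_I$ be its sum (4).

**Lemma 4.** Split an interval $I$ of length $L$ into intervals $I'$ and $I''$. Put $\xi_I(n)={\rm tr}\,U_I^n-{\rm tr}\,U_{I'}^n-{\rm tr}\,U_{I''}^n$. For every $\eta>0$,

$$\sum_{n\geq1}|\xi_I(n)|^2/n^2\le C_\eta L^\eta.$$

*Proof.* The block of $F$ that couples the two parts has entries $h_{j+k-1}$ with $j,k\ge1$, where $h_l$ are the Fourier coefficients of $h$. Set aside the rows with $j\le L^{\eta/2}$.

In the other rows, repeated integration by parts expresses $h_l$, up to $O(L^{-3})$, as a bounded number of terms of the form $e^{-ilq_*}l^{-s}$. On each dyadic range of $j$, expand $(j+k-1)^{-s}$ about the midpoint of the range. The expansion parameter is at most $1/3$, so $O(\log L)$ terms of rank one give accuracy $O(L^{-3})$.

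The coupling is thus a matrix of rank $O(L^{\eta/2})$ plus a matrix of trace norm $O(1/L)$. Remove these in turn. By the resolvent identity, the resulting changes in $U_I$ obey the same bounds.

The first change alters the counting function by $O(L^{\eta/2})$. By Parseval's identity it contributes $O(L^\eta)$ to the sum. The second alters ${\rm tr}\,U^n$ by at most $\min(Cn/L,2L)$ and contributes $O(1)$. ∎

Fix $\delta>0$ and put $\ell=\lceil T^{1+\delta}\rceil$. If $N\geq2\ell$, halve the chain repeatedly until every piece has length between ℓ and $2\ell$. Otherwise leave it whole. In either case the final lengths lie in $[T,2\ell]$.

Both ${\rm tr}\,U_I^n$ and $\xi_I(n)$ contain only powers $w^l$ with $\min I\le l/n\le\max I$. Contributions from disjoint intervals are therefore orthogonal under the flux average. Measure the errors in the norm

$$\|\xi\|_T^2=\sum_ne^{-n/T}\frac{\langle|\xi(n)|^2\rangle}{n}\le T\sum_n\frac{\langle|\xi(n)|^2\rangle}{n^2}.$$

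By Lemma 4, halving all intervals of length about $L$ produces an error of squared norm at most $C_\eta TNL^{\eta-1}$. Take $\eta=\delta/(1+\delta)$ and sum the norms over dyadic $L\ge\ell$. The total is $O(\sqrt N)$, so

$$C_N(T)^{1/2}=\Big(\sum_I\frac{|I|}{N}C_I(T)\Big)^{1/2}+O(1), \tag{21}$$

where the sum runs over the final pieces. By (16), $C_I(T)\le C_I(|I|)\le(\chi+o(1))(1+\delta)\log T$. Letting $T\to\infty$ and then $\delta\to0$ proves statement 2.

For uniform phases $\rho=1$, and the first bound in (18) says ${\rm Var}\,\mathcal N(J)\le\langle\mathcal N(J)\rangle$. By rotation invariance this reads

$$\frac2{\pi^2}\sum_{n\geq1}K_N(n)\frac{\sin^2(n|J|/2)}{n^2}\le\frac{|J|}{2\pi}.$$

Taking $|J|=1/x$ gives $\sum_{n\le x}K_N(n)\le Cx$ for all $N$ and all $x\ge1$. Differentiating (4) in $T$ then gives

$$C_I(|I|)-C_I(T)\le C\log(|I|/T)\le C(1+\delta\log T),$$

with $C$ independent of δ. By 3(b), $C_I(T)\ge(\chi-C\delta-o(1))\log T$. Inserting this in (21) and letting $\delta\to0$ proves statement 1.

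*Eigenvectors.* Take uniform phases, and let

$$\mathcal S=-\frac1N\Big\langle\sum_{\mu,j}|\psi_\mu(j)|^2\log|\psi_\mu(j)|^2\Big\rangle.$$

For each $j$, use the solution $\psi(x)$ of (19), with $x$ uniform on the torus. Equations (17) and (20) give

$$\mathcal S=\frac1N\sum_j\Big\langle\log\frac{\|\psi(x)\|^2}{|\psi_j(x)|^2}\Big\rangle=\frac1N\sum_j\Big\langle\log\frac{|Y(x)|^2}{|\psi_j(x)|^2}\Big\rangle+O(\log\log N). \tag{22}$$

Up to sign, $\psi_j(x)$ is a principal minor of $1-{\rm diag}(x)S$. It has no zeros in the open polydisc and has modulus 1 at the origin. Hence $\langle\log|\psi_j(x)|\rangle=0$.

In $Y$, replace $x_k$ by $x_kw^{k-j}$. By (8) and (O), the result has no zeros for $0<|w|<1$, and its lowest coefficient has modulus $|m_j|$. Jensen's formula gives $\langle\log|Y|\rangle=\log|m_j|$. Lemma 2 now proves statement 4. In particular, these models satisfy the relation $D_1+\chi=1$ conjectured by Bogomolny and Giraud [14].

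The result carries over to the disordered Hamiltonian of [2],

$$\mathcal H_{jk}=\epsilon_j\delta_{jk}+A\frac{\sin\gamma(j-k)}{j-k},\qquad A>0,\quad0<\gamma<\pi,$$

when the $\epsilon_j$ are independent Cauchy variables of half-width $W$. The hopping term is $A\gamma$ on the diagonal. At energy $E$, take $F=(\mathcal H-E-{\rm diag}\,\epsilon)/W$. This is the hopping matrix of a step of height $2\pi a$, where

$$\pi a=\arctan\frac EW+\arctan\frac{\pi A-E}{W}.$$

The vector $f=(\mathcal H-E)^{-1}e_j$ gives a solution of (19) with $x_k=(W-i\epsilon_k)/(W+i\epsilon_k)$, which is uniform on the circle.

Moreover, $f_j=1/(\epsilon_j-\sigma)$ with σ real and independent of $\epsilon_j$, and $\psi_j=(1-i\sigma/W)f_j$. The Cauchy average gives $\langle\log|\psi_j|\rangle=-\log W$. Since $\|\psi\|$ and $\|f\|$ are comparable, (22) yields

$$\frac1N\sum_j\big\langle\log\|(\mathcal H-E)^{-1}e_j\|^2\big\rangle=\big(2a(1-a)+o(1)\big)\log N.$$

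This exponent does not depend on γ. Even for $A\gg W$, it reaches $1/2$ only at the centres of the two bands.

*Discussion.* Equation (2) makes quantitative the proposal of [2] to classify level statistics by singularities. Within our class, only the heights of the jumps enter. In particular, the crossover (5) is independent of the width of the step. A sawtooth of any increasing shape has $\chi=(1-b)^2$, which extends the value of [6] to non-linear kicks on the regular grid. A staircase with $p+1$ equal jumps has $\chi=1/(p+1)$ wherever the jumps lie, matching the values found for interval exchanges [4,5].

Several questions remain open. We have obtained a logarithmic mean, not a pointwise limit of $\Sigma^2(L)/L$, and we have not derived the spacing distribution. For flat steps with deterministic phases we have proved only the upper bound. Non-monotone kicks are not covered, and neither is the energy-level statistics of the disordered Hamiltonian.

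In summary, a monotone kick gives the commutator (8) a definite sign outside one direction, and this leads to a sum rule that is independent of the kinetic phases. The sum rule fixes the compressibility at $\sum a_i^2$ and the information dimension at $1-\sum a_i^2$. For a rectangular step, the semi-Poisson value is the minimum of χ and is reached only at height π.
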